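\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage[french,english]{babel}

\numberwithin{equation}{section}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Lalg}{L^{(\mathrm{alg})}(C_N,1)}
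\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tamagawa number divisibility via elliptic units]{Tamagawa number
divisibility for twists of the Fermat elliptic curve via elliptic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\selectlanguage{french}
\begin{abstract}
Soit $N>1$ un entier sans facteur cubique, premier \`a $3$, ayant $k$ facteurs
premiers distincts. Un th\'eor\`eme de Kezuka affirme que la partie alg\'ebrique
de la valeur centrale de la fonction $L$ de $x^3+y^3=N$ est divisible par
$3^{k-1}$, et par $3^k$ si tous ces facteurs se d\'ecomposent dans
$\Q(\sqrt{-3})$. Nous en donnons une preuve courte par les unit\'es elliptiques,
sans conjecture principale, qui comble aussi une lacune de l'argument original.
\end{abstract}
\selectlanguage{english}
\begin{abstract}
Let $N>1$ be a cube-free integer, prime to $3$, with $k$ distinct prime factors.
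A theorem of Kezuka states that the algebraic part of the central $L$-value of
$x^3+y^3=N$ is divisible by $3^{k-1}$, and by $3^k$ if all these factors split in
$\Q(\sqrt{-3})$. We give a short proof by elliptic units, which uses no main
conjecture and also closes a gap in the original argument.
\end{abstract}

\section{Introduction and main results}

The old problem of writing an integer $N$ as a sum of two rational cubes leads to
the elliptic curve
$$C_N: x^3+y^3=N,$$
which has complex multiplication by the ring of integers $\cO$ of
$K=\Q(\sqrt{-3})$. Throughout, $N>1$ is cube-free and prime to $3$. On the model
$y^2=4x^3-27N^2$, the differential $\mathrm{d}x/y$ has period lattice
$\Omega_N\cO$, where $\Omega_N=\Omega/(\sqrt{3}\sqrt[3]{N})$ and
$\Omega=3.0599\ldots$ is the real period of $y^2=4x^3-1$. The number
$$\Lalg=L(C_N,1)/\Omega_N$$
is rational \cite{stephens}. If it is non-zero and $N>2$, the conjecture of Birch
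and Swinnerton-Dyer equates it with the order of the Tate--Shafarevich group
$\Sha(C_N)$ times the product of the Tamagawa numbers. Rubin \cite{rubin91}
proved this up to powers of $2$ and $3$. At $3$, the formula requires a
divisibility which grows with the number of primes dividing $N$. We will prove
this divisibility directly, in the form stated by Kezuka
\cite[Theorem 1.3]{kezuka}.

\begin{thm}\label{main}
Let $N>1$ be cube-free and prime to $3$, with $k(N)$ distinct prime factors. Then
$$\ord_3\left(\Lalg\right)\geq
\begin{cases}
k(N)&\text{if every prime factor of $N$ splits in $K$,}\\
k(N)-1&\text{otherwise.}
\end{cases}$$
\end{thm}

\begin{remark}
The argument in \cite{kezuka}, like the earlier one of Qiu and Zhang \cite{qiu}
for split primes, follows Zhao's method \cite{zhao}. It estimates averages of
$L$-values by computing with division values of $\wp$, and then isolates one
$L$-value by a double induction. The inner induction uses an identity from which
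some terms are missing, and the estimates it starts from do not imply its
conclusion. We explain this in Appendix \ref{appendix}. The only complete proof
known to us combines the $3$-descent and the Tamagawa numbers in
\cite[Theorem 1.6 and Lemma A.1]{kezuka} with the full Birch--Swinnerton-Dyer
formula of Burungale and Flach \cite[Corollary 2]{bf}. That formula is obtained
from the two-variable main conjecture \cite{jlk} and the explicit reciprocity law.
\end{remark}

Our proof keeps the explicit reciprocity law, and otherwise needs only class
field theory and the classical properties of elliptic units. We use no main
conjecture and no result of \cite{kezuka}. No division values, Tamagawa numbers
or initial $L$-values are computed, and even $N$ needs no separate treatment.

Let $r$ and $s$ be the numbers of inert and split primes dividing $N$, and put
$\lambda=\sqrt{-3}$. In Section \ref{s2} we form a cocycle $\kappa$ from elliptic
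units, and show that any power of $\lambda$ dividing $\kappa$ divides $3\Lalg$.
In Section \ref{s3}, one lemma on norm relations shows that $\kappa$ and all its
Kolyvagin derivatives are divisible by $\lambda^{r+2s+1}$. This settles the case
$r=0$. In Section \ref{s4}, Hilbert reciprocity produces a derivative which is
much less divisible than $\kappa$, and this supplies the remaining power of
$\lambda$.

\begin{remark}
Several ideas are borrowed. Lemma \ref{norm} replaces Zhao's induction, and is a
variant of a familiar argument on orders of vanishing, found for example in
\cite{darmon}; see \cite{ds} for an analogue for Stickelberger elements.
Derivatives are viewed as leading coefficients in \cite{darmon,mr}.
B\"uy\"ukboduk \cite{buy} proved that Kolyvagin classes are divisible by any one
Tamagawa number, under hypotheses which fail here. Theorem \ref{deriv}(3) and the
induction in Section \ref{s4} adapt Kolyvagin's method \cite{koly}, as presented
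in \cite[Chapters 4 and 5]{rubinES}. The classes in Lemma \ref{count}(2) are
those of the classical $3$-descent \cite{satge}.
\end{remark}

\section{The norm relations and a cocycle of elliptic units}\label{s2}

Let $\omega=e^{2\pi i/3}$, let $v=2\ord_3$ be the valuation at $\lambda$, and put
$G=\Gal(\overline{K}/K)$. For $a\in K^\times$ and $g\in G$, write
$\chi_a(g)=g(\sqrt[3]{a})/\sqrt[3]{a}$. The group $G$ acts on the Tate module
$T_3C_N$ through the character
\begin{equation}\label{psi}
\psi=\chi_N^{-1}\psi_1:G\to\cO_\lambda^\times,\qquad \psi_1\equiv 1\bmod 3,
\end{equation}
where $\psi_1$ is unramified outside $\lambda$ and sends a Frobenius element at
$\fp$ to the generator of $\fp$ congruent to $1$ modulo $3$
\cite[Chapter II, Example 10.6]{silverman}. We also write $\psi$ for the
corresponding Hecke character. Thus $L(C_N,1)=L(\bpsi,1)$, and $\psi\bpsi$ is the
$3$-adic cyclotomic character $\cyc$.

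Let $R$ be a commutative pro-$3$ ring and $\rho:G\to R^\times$ a continuous
character. A \emph{cocycle for $\rho$} is a continuous map $c:G\to R$ with
$c(gg')=c(g)+\rho(g)c(g')$. With $[h,g]=hgh^{-1}g^{-1}$, we have
\begin{equation}\label{comm}
c([h,g])=(\rho(h)-1)c(g)-(\rho(g)-1)c(h).
\end{equation}
In a decomposition group at a prime $\fp\neq\lambda$ of norm $q$, let $\phi$ be a
Frobenius element and $\sigma$ a lift of a generator of tame inertia. If $\rho$
is trivial on wild inertia, then $c$ vanishes there, and the tame relation
$\phi\sigma=\sigma^q\phi$ gives
\begin{equation}\label{tame}
(\rho(\sigma)-1)c(\phi)
=\Big(\rho(\phi)-\sum_{i=0}^{q-1}\rho(\sigma)^i\Big)c(\sigma).
\end{equation}

Since $K(\sqrt[3]{N})\cap\Q(\mu_{36})=K$, the Chebotarev density theorem gives a
prime number congruent to $7$ modulo $36$, modulo which $N$ is not a cube. Fix a
prime $\ff$ of $K$ above it, and a Frobenius element $h\in G$ at $\ff$. Then
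$\chi_N(h)\neq1$, so
\begin{equation}\label{h}
v(\psi(h)-1)=v(\bpsi(h)-1)=1.
\end{equation}
Moreover $(\cO/\ff)^\times=\mu_6\times\Delta$ for a subgroup $\Delta$. Given a
finite set $S$ of primes of $K$ not containing $\ff$, let $\cG_S$ be the Galois
group over $K$ of the union of the ray class fields $K(\fm)$, for
$\fm=\ff\prod_{\fp\in S}\fp^n$ and $n\geq1$. As $K$ has class number one,
$$\cG_S=\Big((\cO/\ff)^\times\times\prod_{\fp\in S}\cO_\fp^\times\Big)\Big/\mu_6
=\Delta\times\prod_{\fp\in S}\cO_\fp^\times,$$
and $\cO_\fp^\times$ is the inertia group at $\fp$. Put
$\Lambda_S=\Z_3[[\cG_S]]$. The product decomposition makes $\Lambda_I$ a subring
of $\Lambda_S$ for $I\subset S$. For $\fp\in S$, let
$\pi_\fp:\Lambda_S\to\Lambda_{S\setminus\{\fp\}}\subset\Lambda_S$ be the
restriction map, which kills the factor $\cO_\fp^\times$. Fix a Frobenius element
$\phi_\fp\in G$ at each prime $\fp$.

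\begin{lem}\label{norm}
Let $x_S\in\Lambda_S$ be given for every $S$, and suppose that
\begin{equation}\label{ES}
\pi_\fp(x_S)=(1-\phi_\fp^{-1})\,x_{S\setminus\{\fp\}}\qquad(\fp\in S).
\end{equation}
Let $R$ be a finite commutative $\Z_3$-algebra and $\xi:\cG_S\to R^\times$ a
continuous character. Let $J_\fp\subset R$ be the ideal generated by the
$\xi(g)-1$ with $g$ in the decomposition group at $\fp$. Then
$\xi(x_S)\in\prod_{\fp\in S}J_\fp$.
\end{lem}

\begin{proof}
Define $a_S\in\Lambda_S$ recursively by
\begin{equation}\label{expand}
x_S=\sum_{I\subset S}a_I\prod_{\fp\in S\setminus I}(1-\phi_\fp^{-1}),
\end{equation}
where each $\phi_\fp$ is mapped to $\cG_S$. We claim that $\pi_\fp(a_S)=0$ for
all $\fp\in S$. Apply $\pi_\fp$ to \eqref{expand}. The terms with $\fp\notin I$
add up to $(1-\phi_\fp^{-1})x_{S\setminus\{\fp\}}=\pi_\fp(x_S)$, and those with
$\fp\in I\neq S$ vanish by induction. The claim follows.

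Hence $a_I=\prod_{\fp\in I}(1-\pi_\fp)a_I$. This operator sends an element
$\delta\prod g_\fp$ of $\Delta\times\prod_{\fp\in I}\cO_\fp^\times$ to
$\delta\prod(g_\fp-1)$, so $\xi(a_I)\in\prod_{\fp\in I}J_\fp$. Thus $\xi$ maps
every term of \eqref{expand} into $\prod_{\fp\in S}J_\fp$.
\end{proof}

We next recall the elliptic units; see \cite[Chapters 2 and 11]{kl} and
\cite[Chapter II, \S2]{deshalit}. For an ideal $\fm=(m)$ divisible by $\ff$, let
$u_\fm$ be the value at $\omega$ of the Siegel function $g_{(a_1,a_2)}$, where
$1/m=a_1\omega+a_2$. It lies in the maximal abelian extension $\Kab$ of $K$, and
we consider it modulo roots of unity. It then depends only on $\fm$. Some power
of it lies in $K(\fm)$ and is a unit outside $\fm$, and
\begin{equation}\label{dist}
\prod_{g\in\Gal(K(\fm\fp)/K(\fm))}g u_{\fm\fp}=
\begin{cases}
u_\fm&\text{if }\fp\mid\fm,\\
u_\fm/\phi_\fp^{-1}u_\fm&\text{if }\fp\nmid\fm.
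\end{cases}
\end{equation}

Put $G'=\Gal(\overline{K}/\Kab)$. For $\tau\in G'$ and $u\in(\Kab)^\times$,
define $\{\tau,u\}\in\Z_3$ by requiring that $\tau$ multiply each $3^n$-th root
of $u$ by $\zeta_{3^n}^{\{\tau,u\}}$, where $\zeta_{3^n}=e^{2\pi i/3^n}$. This
pairing is bilinear, kills roots of unity, and satisfies
$\{g\tau g^{-1},gu\}=\cyc(g)\{\tau,u\}$. By \eqref{dist}, the limits
$$\theta_S(\tau)=\varprojlim_{\fm}\sum_{g\in\Gal(K(\fm)/K)}\{\tau,gu_\fm\}\,g^{-1}
\in\Lambda_S$$
exist and satisfy \eqref{ES}. Each $\theta_S$ is a homomorphism on $G'$, and
$\theta_S(g\tau g^{-1})=\rho_S(g)\theta_S(\tau)$, where
$\rho_S(g)=\cyc(g)g^{-1}\in\Lambda_S^\times$. Define
$$c_S(g)=\theta_S([h,g])\qquad(g\in G).$$
Since $[h,gg']=[h,g]\cdot g[h,g']g^{-1}$, this is a cocycle for $\rho_S$. Clearly
$c_S(h)=0$, and for fixed $g$ the elements $c_S(g)$ satisfy \eqref{ES}.
Furthermore,
\begin{equation}\label{unr}
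\text{$c_S$ vanishes on the inertia groups at every $\fp\notin S\cup\{\lambda,\ff\}$.}
\end{equation}
Indeed, let $u\in K(\fm)$ be a power of $u_\fm$. The $3$-power roots of the
conjugates of $u$ generate over $K(\fm)$ a Galois extension of $K$ which is
unramified at $\fp$. An inertia element $g$ at $\fp$ acts trivially on this field,
hence so does $[h,g]$. As $\Z_3$ is torsion-free, \eqref{unr} follows.

Let $S_0$ be the set of the $r+2s+1$ primes of $K$ dividing $3N$, and put
$$\kappa=\psi\circ c_{S_0}:G\to\cO_\lambda,\qquad \mu=\inf_{g\in G}v(\kappa(g)).$$
Then $\kappa$ is a cocycle for $\cyc\psi^{-1}=\bpsi$.

We now state the explicit reciprocity law. Let $\gamma$ be the
$\cO_\lambda$-linear form on $T_3C_N=\Omega_N\cO_\lambda$ with
$\gamma(\Omega_N)=1$. The basis $(\zeta_{3^n})_n\otimes\gamma$ identifies
$\Z_3(1)\otimes\Hom_{\cO_\lambda}(T_3C_N,\cO_\lambda)$ with $\cO_\lambda(\bpsi)$.
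Cup product with the Kummer class of a local point gives a pairing, linear over
$\cO_\lambda$ in the first variable,
$$\langle\ ,\ \rangle:H^1(K,\cO_\lambda(\bpsi))\times C_N(K_\lambda)\to
H^2(K_\lambda,\cO_\lambda(1))=\cO_\lambda.$$
We extend it by linearity to $H^1(K,K_\lambda(\bpsi))$. Take an ideal
$\fa\neq\cO$ prime to $6N\ff$, with Artin symbol $\sigma_\fa$. For $\fm=3^nN\ff$,
the norm-compatible units ${}_\fa z_\fm\in K(\fm)$ of \cite[\S15.5]{kato} agree
with $u_\fm^{\pm(\Nm\fa-\sigma_\fa)}$ modulo roots of unity. Using their Kummer
classes modulo $3^n$, set
$$z=(\Nm\fa-\psi(\fa))^{-1}\varprojlim_n\,
\mathrm{cor}_{K(\fm)/K}({}_\fa z_\fm\otimes\gamma)\in H^1(K,K_\lambda(\bpsi)).$$

\begin{thm}[Coates--Wiles, Wiles, Kato]\label{erl}
Let $\log$ be the logarithm of $C_N$ attached to $\mathrm{d}x/y$. For every
$P\in C_N(K_\lambda)$,
$$\langle z,P\rangle=\pm(1-\psi(\ff)^{-1})\,\Lalg\,\log P.$$
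\end{thm}

This goes back to \cite{cw,wiles}. We use it in the form of
\cite[Proposition 15.9]{kato}, which holds for any prime and any type of
reduction. It states that
$\exp^*(z)=\pm\Omega_N^{-1}L_{3N\ff}(\bpsi,1)\,\mathrm{d}x/y$, where the
subscript removes the Euler factors at the primes dividing $3N\ff$; compare
\cite[Theorem 8.10]{bkno}. Only the factor at $\ff$ is non-trivial, and $\exp^*$
is adjoint to the exponential map \cite[Chapter II, Theorem 1.4.1]{kato93}.

\begin{cor}\label{link}
We have $v\left(\Lalg\right)\geq\mu-2$.
\end{cor}

\begin{proof}
Corestriction followed by restriction is the sum over conjugates, so $z$
restricts on $G'$ to $\pm\psi\circ\theta_{S_0}$. By its definition, $\kappa$
restricts to $(\bpsi(h)-1)\psi\circ\theta_{S_0}$. By \eqref{comm}, restriction to
$G'$ is injective on $H^1(K,K_\lambda(\bpsi))$. Hence the class of $\kappa$ is
$\pm(\bpsi(h)-1)z$, and Theorem \ref{erl} and \eqref{h} give
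$$\mu\leq v(\langle\kappa,P\rangle)=2+v\left(\Lalg\right)+v(\log P).$$
Take $P=(1,\sqrt{4-27N^2})\in C_N(\Q_3)$. With $b=-27N^2/4$, the triplication
formula gives $x(3P)=(1-96b+48b^2+64b^3)/(3+12b)^2$. Thus $\ord_3x(3P)=-2$, so
$\ord_3\log(3P)=1$ and $\log P$ is a unit.
\end{proof}

\section{The $3$-adic valuation of the Kolyvagin derivatives}\label{s3}

Theorem \ref{main} is trivial if $L(C_N,1)=0$, so we assume that this value is
non-zero. Then $\mu$ is finite by Corollary \ref{link}. Fix $n$ with
$2n\geq\mu+3$, and put
$$A=\cO/3^n=\cO/\lambda^{2n},\qquad G_n=\ker(\psi:G\to A^\times).$$
We use $v$ on $A$ as well, with $v(0)=\infty$. Call a prime $\fq\nmid3N\ff$
\emph{admissible} if $\psi(\fq)\equiv1\bmod3^n$. In this case
$\Nm\fq\equiv1\bmod3^n$, and we fix a surjection
$\ell_\fq:\cO_\fq^\times\to\Z/3^n$. By projection, we view it as a homomorphism
on every $\cG_S$ with $\fq\in S$. Put $t=1$ if $N\equiv\pm1\bmod9$, that is, if
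$N$ is a cube in $\Q_3$, and put $t=0$ otherwise.

\begin{thm}\label{deriv}
For each finite set $Q$ of admissible primes there is a cocycle
$\kappa_Q:G\to A$ for $\bpsi$, with $\kappa_\emptyset=\kappa\bmod3^n$, such that:
\begin{enumerate}
\item $\kappa_Q(G)\subset\lambda^{r+2s+1+t}A$.
\item $\kappa_Q$ vanishes at $h$, and on the inertia groups at all primes outside
$S_0\cup Q\cup\{\ff\}$.
\item If $\fq\notin Q$ is admissible and $\phi,\sigma$ are elements at $\fq$ as
in \eqref{tame}, then $v(\kappa_{Q\cup\{\fq\}}(\sigma))=v(\kappa_Q(\phi))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R=A[y_\fq:\fq\in Q]/(y_\fq^2:\fq\in Q)$. Let $Y$ be the ideal generated by
the $y_\fq$, and let $y_Q$ be their product, so that $Y^{\#Q}=Ay_Q$ and $Yy_Q=0$.
We apply Lemma \ref{norm} to the elements $c_S(g)$, with $S=S_0\cup Q$ and
$$\xi_Q=\psi\prod_{\fq\in Q}(1+\ell_\fq y_\fq).$$
For $\fq\in Q$ we have $J_\fq\subset Y$, because $\fq$ is admissible. For
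$\fp\in S_0$ we have $J_\fp\subset\lambda R+Y$ by \eqref{psi}. If $t=1$, then
$\chi_N$ is trivial on the decomposition group at $\lambda$, so
$J_\lambda\subset\lambda^2R+Y$. Therefore
$$\xi_Q(c_S(g))=\kappa_Q(g)\,y_Q\quad\text{for a unique }
\kappa_Q(g)\in\lambda^{r+2s+1+t}A.$$
Since $\xi_Q\circ\rho_S\equiv\bpsi\bmod Y$, the map $\kappa_Q$ is a cocycle for
$\bpsi$. This proves (1), and (2) is inherited from $c_S$.

For (3), put $\Lambda=\Lambda_S/3^n$ and $e=1-\phi^{-1}\in\Lambda$. We first note
that $e$ is not a zero divisor. Indeed, an element killed by $e$ is, at each
finite level, a multiple of the sum of the elements of $\langle\phi\rangle$. The
order of $\phi$ at these levels has unbounded $3$-part, because $\psi_1(\phi)$ has
infinite order in $1+3\cO_\lambda$. Projecting from a high enough level therefore
gives zero modulo $3^n$.

Now map $\Lambda_{S\cup\{\fq\}}$ to $\Lambda[y]/(y^2)$ by
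$g\mapsto\pi_\fq(g)(1+\ell_\fq(g)y)$, and let $c$ and $\rho$ be the images of
$c_{S\cup\{\fq\}}$ and $\rho_{S\cup\{\fq\}}$. By \eqref{ES} we have
$c\equiv e\,c_S\bmod y$. In particular, \eqref{unr} gives $c(\sigma)=by$ for some
$b\in\Lambda$. As $\Nm\fq=1$ in $\Lambda$, we have
$\rho(\phi)\equiv\phi^{-1}\bmod y$, while $\rho(\sigma)=1-\ell_\fq(\sigma)y$. So
\eqref{tame} reads
$$-\ell_\fq(\sigma)\,e\,c_S(\phi)\,y=-e\,b\,y.$$
Hence $b=\ell_\fq(\sigma)c_S(\phi)$. Applying $\xi_Q$, we obtain
$\kappa_{Q\cup\{\fq\}}(\sigma)=\ell_\fq(\sigma)\kappa_Q(\phi)$, and
$\ell_\fq(\sigma)$ is a unit.
\end{proof}

\begin{cor}\label{split}
If $r=0$, then $\ord_3\left(\Lalg\right)\geq k(N)$.
\end{cor}

\begin{proof}
Taking $Q=\emptyset$ gives $\mu\geq2s+1$, so $v(\Lalg)\geq2s-1$ by Corollary
\ref{link}. But $v$ takes even values on $\Q^\times$.
\end{proof}

\section{The $3$-descent and the contribution of the inert primes}\label{s4}

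Kummer theory identifies the $\F_3$-vector space $X=K^\times/K^{\times3}$ with
$\Hom(G,\mu_3)$. Let $X_N\subset X$ consist of the classes which become a power
of $N$ in $K_\fp^\times/K_\fp^{\times3}$ for every $\fp\mid N$. If $c$ is a
cocycle for $\bpsi$ with values in $\lambda^jA$, where $j<2n$, then
$\lambda^{-j}c\bmod\lambda$ is a homomorphism $G\to\F_3$. We denote by $[c]_j$
the class $\alpha\in X$ with $\chi_\alpha(g)=\omega^{\lambda^{-j}c(g)}$.

\begin{lem}\label{local}
If $j\leq2n-2$, then $[c]_j$ lies in $X_N$ and is unramified at $\ff$.
\end{lem}

\begin{proof}
At $\fp\mid N$, the value $\bpsi(\sigma)=\chi_N(\sigma)$ is a primitive cube root
of unity, so we may choose $\phi$ with $\chi_N(\phi)=1$. Since
$\Nm\fp\equiv1\bmod3$, equations \eqref{tame} and \eqref{psi} give
$$(\bpsi(\sigma)-1)c(\phi)=(\bpsi(\phi)-1)c(\sigma)\in\lambda^{j+2}A.$$
Thus $c(\phi)\in\lambda^{j+1}A$. So the character of $[c]_j$ kills $\phi$, and is
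locally a power of $\chi_N$. At $\ff$, equation \eqref{tame} reads
$\bpsi(h)(1-\psi(h))c(\sigma)=0$. By \eqref{h}, this gives
$c(\sigma)\in\lambda^{2n-1}A\subset\lambda^{j+1}A$.
\end{proof}

Put $w=1$ if every prime factor of $N$ is congruent to $\pm1$ modulo $9$, and
$w=0$ otherwise.

\begin{lem}\label{count}\leavevmode
\begin{enumerate}
\item The space $H$ of those $\alpha\in X_N$ for which $\chi_\alpha$ kills both
$G_n$ and $h$ has dimension at most $1+w$.
\item There is a subspace $\Sigma\subset X_N$ of dimension at least $r-1+w-t$
such that every non-trivial $d\in\Sigma$ is a product of rational primes dividing
$N$, is a cube in $\Q_3$, and satisfies $\chi_d(G_n)\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\chi_\alpha$ kills $G_n$, so that it factors through $\psi$. We
have $\psi=\chi_N^{-1}$ on all inertia groups away from $\lambda$. Hence
$\alpha N^{-a}$ is unramified outside $\lambda$ for some $a$. As $\cO$ is a
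principal ideal domain, it follows that $\alpha\in\langle N,\omega,3\rangle$.

(1) If $w=0$, then $\Nm\fp\not\equiv1\bmod9$ for some $\fp\mid N$. The unit
$\omega$ is not a cube in $K_\fp$, so $\omega\notin X_N$. Hence
$X_N\cap\langle N,\omega,3\rangle$ always has dimension at most $2+w$. It
contains $H$ and $N$, and $N\notin H$ because $\chi_N(h)\neq1$.

(2) The rational primes dividing $N$ span a subspace of $X$ of dimension $r+s$.
By considering valuations, we see that it meets $\langle N,\omega,3\rangle$ in
$\langle N\rangle$. On this subspace we impose the conditions
$d\in N^{\Z}\Q_p^{\times3}$ for $p\mid N$, and $d\in\Q_3^{\times3}$. An inert $p$
imposes no condition, since $N$ generates $\Q_p^\times/\Q_p^{\times3}$. A split
$p$ imposes at most one linear condition, and the prime $3$ imposes at most
$1-w$. The resulting space has dimension at least $r-1+w$, and contains $N$ only
if $t=1$. Take for $\Sigma$ a complement of its intersection with
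$\langle N\rangle$.
\end{proof}

\begin{thm}\label{bound}
We have $\mu\geq2k(N)-1$.
\end{thm}

\begin{proof}
Let $m=\dim\Sigma$. We will choose admissible primes $\fq_1,\dots,\fq_m$ in turn.
Write
$$\kappa_i=\kappa_{\{\fq_1,\dots,\fq_i\}},\qquad
j_i=\min_{g\in G_n}v(\kappa_i(g)).$$
The choices will ensure that $j_0\geq j_1\geq\cdots$. By \eqref{comm} we have
$\kappa_i([h,g])=(\bpsi(h)-1)\kappa_i(g)$, and $[h,g]\in G_n$. It follows from
\eqref{h} that $j_0\leq\mu+1\leq2n-2$ and
$\kappa_i(G)\subset\lambda^{j_i-1}A$. By Lemma \ref{local}, the class
$\beta_i=[\kappa_i]_{j_i-1}$ lies in $H$. Put
$b_i=\dim\langle\beta_0,\dots,\beta_i\rangle$. Then $\mu=j_0-b_0$, because
$\beta_0$ is non-trivial exactly when $\mu=j_0-1$. We will arrange that
\begin{equation}\label{drop}
j_{i+1}-b_{i+1}<j_i-b_i\qquad(0\leq i<m).
\end{equation}
Theorem \ref{deriv}(1) and Lemma \ref{count} then give
$$\mu\geq j_m-b_m+m\geq(r+2s+1+t)-(1+w)+(r-1+w-t)=2k(N)-1.$$

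Suppose that $\fq_1,\dots,\fq_i$ have been chosen, with $i<m$. Being a cube at
$\fq_l$ is one linear condition on $\Sigma$, so some non-trivial $d\in\Sigma$ is
a cube at $\fq_1,\dots,\fq_i$. Both $\chi_d$ and
$\lambda^{-j_i}\kappa_i\bmod\lambda$ are non-trivial homomorphisms on $G_n$. A
group is not the union of two proper subgroups, so some element of $G_n$ lies in
neither kernel. By the Chebotarev density theorem, there is a new admissible prime
$\fq_{i+1}$ with a Frobenius element $\phi$ such that
$$\chi_d(\phi)\neq1,\qquad v(\kappa_i(\phi))=j_i.$$
Let $\sigma$ be the corresponding inertia element, which lies in $G_n$. Theorem
\ref{deriv}(3) gives $v(\kappa_{i+1}(\sigma))=j_i$, so $j_{i+1}\leq j_i$.

If \eqref{drop} fails, then $j_{i+1}=j_i$ and
$\beta_{i+1}=\prod_{l\leq i}\beta_l^{a_l}$ for some integers $a_l$. The cocycle
$$c=\lambda^{j_0-j_{i+1}}\kappa_{i+1}-\sum_{l=0}^ia_l\lambda^{j_0-j_l}\kappa_l$$
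then has $[c]_{j_0-1}=1$, so it takes values in $\lambda^{j_0}A$. Put
$\alpha=[c]_{j_0}$. By Theorem \ref{deriv}(2) we have $\kappa_l(\sigma)=0$ for
$l\leq i$. Hence $v(c(\sigma))=j_0$, and $\alpha$ is ramified at $\fq_{i+1}$.
There $d$ is a unit and not a cube, so the cubic Hilbert symbol $(\alpha,d)$ is
non-trivial at $\fq_{i+1}$. It is trivial at every other prime:
\begin{itemize}
\item at $\lambda,\fq_1,\dots,\fq_i$, because $d$ is a local cube;
\item at $\fp\mid N$, because $\alpha$ and $d$ lie in $X_N$ (Lemma \ref{local})
and $(N,N)=1$;
\item elsewhere, because $\alpha$ and $d$ are both unramified, by Theorem
\ref{deriv}(2) and Lemma \ref{local}.
\end{itemize}
This contradicts Hilbert reciprocity, and \eqref{drop} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first case is Corollary \ref{split}. In general, Theorem \ref{bound} and
Corollary \ref{link} give $2\ord_3\left(\Lalg\right)\geq2k(N)-3$. Since $\Lalg$
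is rational, we conclude that $\ord_3\left(\Lalg\right)\geq k(N)-1$.
\end{proof}

\appendix
\section{Averages of $L$-values and individual $L$-values}\label{appendix}

We describe the gap mentioned in the introduction. Nothing above depends on this
appendix, in which we use the notation of the arXiv version of \cite{kezuka}. For
$\alpha\in(\Z/3\Z)^n$, put $x_\alpha=L_S(\bpsi_{tD_\alpha},1)/\Omega_t$. The proof
of \cite[Theorem 2.4]{kezuka} has two inputs: lower bounds for the valuations of
the averages $\sum_\alpha\chi(\alpha)x_\alpha$, for all characters $\chi$, and
lower bounds for those $x_\alpha$ with some $\alpha_i=0$. It then bounds, by
induction on $\#I$, the sum $\Sigma_I$ of the terms with $\alpha_i=e_i$ for all
$i\in I$. The step for $I=\{1,\dots,k+1\}$ uses the identity
$$A+B+\Sigma_I=\Sigma_{\{2,\dots,k\}},$$
where $A+B$ collects the terms on the right for which exactly one of
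$\alpha_1=e_1$ and $\alpha_{k+1}=e_{k+1}$ holds. The terms for which neither holds
are missing on the left.

The two inputs do not suffice to repair this step. Consider the numbers
$$x_\alpha=\prod_{i=1}^n(\omega^{\alpha_i}-\omega^{-\alpha_i}),$$
which are rational integers when $n$ is even. They vanish whenever some
$\alpha_i=0$, and every average $\sum_\alpha\chi(\alpha)x_\alpha$ is $0$ or
$\pm3^n$. They therefore satisfy both sets of bounds. Yet the remaining
$x_\alpha$ have $\ord_3(x_\alpha)=n/2$, which is less than $n-1$ for $n\geq3$.

\end{document}
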